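\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}{Condition}

\title{A short proof of the uniqueness of\\ vertex operator algebras generated by\\
Ising vectors of $\sigma$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
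We give a short proof of the theorem of Jiang, Lam and Yamauchi that a simple vertex
operator algebra of OZ-type generated by Ising vectors of $\sigma$-type is determined
by its Griess algebra.
We also deduce their simplicity theorem for type $A_n$ from an elementary eigenvalue
estimate for the symmetric group.
\end{abstract}

\section{Introduction}

An \emph{Ising vector} of a vertex operator algebra (VOA) is the conformal vector of
a copy of $L(\hf,0)$ inside it.
Miyamoto \cite{Mi} attached an automorphism $\sigma_e$ to each Ising vector $e$ of
$\sigma$-type, and Matsuo \cite{Ma} classified the 3-transposition groups generated by
these automorphisms under a positivity assumption.
Jiang, Lam and Yamauchi then showed that a simple VOA of OZ-type generated by such vectors
is determined by its Griess algebra, and that simplicity is automatic when the group is a
symmetric group \cite[Theorems 3.13 and 4.1]{JLY1}.
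Their later classification of these VOAs \cite{JLY2} builds on the two theorems.
The aim of this paper is to give short proofs of both.

The difficulty in the uniqueness theorem is to show that the monomials in the creation
operators $L^e(-n)$, $n>0$, span a space stable under the zero-modes $L^e(0)$, with
coefficients that do not depend on the VOA.
In \cite{JLY1} this is done by a rewriting procedure with five cases, which uses a
singular vector, the free fermion construction and a factorization of intertwining
operators.
Our proof rests on one observation: modulo Virasoro descendants of vectors of lower weight,
\begin{equation}\label{eq:idea}
  4L^e(0)\equiv 1-\sigma_e .
\end{equation}
Since $\sigma_e$ permutes the monomials, no zero-mode has to be computed.
We apply this in the direct sum of two VOAs.
The diagonal monomials then span a subalgebra (Lemma \ref{lem:key}), and this subalgebra
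is the graph of the required isomorphism (Theorems \ref{thm:graph} and \ref{thm:main}).

The same formula gives the simplicity in type $A_n$ (Theorem \ref{thm:An}).
If $h$ is the lowest weight of a non-zero ideal, then \eqref{eq:idea} shows that
$\sum_e(1-\sigma_e)$ has the eigenvalue $(n+3)h$ in weight $h$.
Counting the indices in a monomial bounds all its eigenvalues there by $(n+1)h$, so $h=0$.
This replaces the Zhu algebra, the classification of modules and the rationality theorem
of \cite{JL}, on which the proof in \cite{JLY1} depends.

The closest earlier arguments are those of Jiang and Lin \cite[Lemma 3.5]{JL} and of
Feng \cite[Section 3]{F}, both for generators indexed by the transpositions of a symmetric
group.
The spanning set and the induction on the weight come from \cite{JL}, as does the idea of
passing to a quotient Virasoro module in which a given vector becomes a highest weight vector.
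Feng, who allows all central charges of the unitary series, avoids the fermions by
splitting vectors into highest weight vectors and descendants.
Both papers treat the zero-modes by commutator calculations in several cases; what is new
here is the use of $\sigma_e$ in their place.
The construction of an isomorphism from a diagonal subalgebra is borrowed from the theory of
semisimple Lie algebras (cf.~\cite[Section 14.2]{H}).
The conformal vector is evaluated on the top level of an ideal already in \cite{JLY1}, for
type $A_2$, and in \cite{JLY2}; our estimate makes this idea work for all $n$ at once.

The paper is arranged in the following way.
Section 2 recalls the basic facts on Ising vectors and proves \eqref{eq:idea}.
Section 3 contains the proof of uniqueness, and Section 4 treats type $A_n$.
In \cite{JLY1} it is taken for granted that an isomorphism of Griess algebras matches the
Ising vectors of $\sigma$-type.
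We verify this in the Appendix, so that the uniqueness theorem holds for an arbitrary
isomorphism of algebras.
The Appendix is used for nothing else, and a reader who regards the matching as part of the
hypothesis may omit it.

\paragraph{Notation and terminology.}
We work over $\C$ and refer to \cite{LL} for the basic identities of VOAs.
We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$, denote the conformal vector by $\w$ and set
$L(n)=\w_{(n+1)}$.
The vertex subalgebra generated by a set $A$ is $\la A\ra$.
A VOA $V=\bigoplus_{n\geq 0}V_n$ is \emph{of OZ-type} if $V_0=\C\vac$ and $V_1=0$.
For $a,b\in V_2$ we then put
\[
  L^a(n)=a_{(n+1)},\qquad ab=a_{(1)}b,\qquad (a|b)\vac=a_{(3)}b .
\]
The operator $L^a(n)$ lowers the weight by $n$.
With the product $ab$, the space $V_2$ is the \emph{Griess algebra} of $V$.
It is commutative with unit $\w/2$, and the form is symmetric with $(ab|c)=(a|bc)$.
If $ee=2e$, the operators $L^e(n)$ represent a Virasoro algebra $\vir(e)$ with central
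charge $2(e|e)$.
The irreducible Virasoro module of central charge $c$ and highest weight $h$ is $L(c,h)$.

\section{Ising vectors and Miyamoto involutions}

Let $V$ be a VOA of OZ-type.
A vector $e\in V_2$ is an \emph{Ising vector} if $ee=2e$ and $\la e\ra\cong L(\hf,0)$.
In this case $V$ is a direct sum of $\vir(e)$-modules $L(\hf,h)$ with
$h\in\{0,\hf,\tfrac1{16}\}$ (cf.~\cite{DMZ}), and $e$ is \emph{of $\sigma$-type} if
$h=\tfrac1{16}$ does not occur.
Let $E_V$ denote the set of Ising vectors of $\sigma$-type.
We use the following standard facts.

\begin{prop}[\cite{Mi,Ma}]\label{prop:mi}
Let $e\in E_V$.
\\
\textup{(1)} $\sigma_e=(-1)^{2L^e(0)}$ is an automorphism of $V$.
\\
\textup{(2)} $V_2$ is the orthogonal direct sum of $\C e$ and the eigenspaces of $L^e(0)$ for
$0$ and $\hf$. Thus
\begin{equation}\label{eq:prod}
  ex=8(e|x)e+\tfrac14(x-\sigma_e x)\qquad (x\in V_2).
\end{equation}
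\textup{(3)} Let $f\in E_V$ with $f\neq e$.
If $\sigma_e f=f$, then $(e|f)=0$.
Otherwise $(e|f)=2^{-5}$ and $\sigma_e f=\sigma_f e$.
\end{prop}

Here is the precise form of \eqref{eq:idea}.

\begin{lem}\label{lem:zero}
Let $X$ be a $\vir(e)$-module which is a direct sum of copies of $L(\hf,0)$ and
$L(\hf,\hf)$, and let $\sigma_e$ act on it as $(-1)^{2L^e(0)}$.
Let $M$ be a submodule.
If $v\in X$ and $L^e(m)v\in M$ for all $m>0$, then
\[
  4L^e(0)v\equiv v-\sigma_e v \pmod M .
\]
\end{lem}

\pf
The quotient $X/M$ is again such a direct sum.
The image of $v$ is therefore a sum of highest weight vectors of weights $h=0$ and $h=\hf$,
and $4h=1-(-1)^{2h}$ for both values.
\qed

\begin{lem}\label{lem:comm}
For $a,b\in V_2$ and $m,n\in\Z$,
\begin{equation}\label{eq:comm}
  [L^a(m),L^b(n)]=[L^a(0),L^b(m+n)]+mL^{ab}(m+n)+\tbinom{m+1}{3}(a|b)\delta_{m+n,0}.
\end{equation}
\end{lem}

\pf
Since $a_{(2)}b\in V_1=0$, the commutator formula reads
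\[
  [L^a(m),L^b(n)]=(a_{(0)}b)_{(m+n+2)}+(m+1)L^{ab}(m+n)+\tbinom{m+1}{3}(a|b)\delta_{m+n,0}.
\]
Subtract the same formula with $(0,m+n)$ in place of $(m,n)$.
\qed

\section{Uniqueness of the VOA structure}

\begin{cond}\label{cond:1}
$V$ is a VOA of OZ-type and $V=\la E_V\ra$.
\end{cond}

A subset $E$ of $E_V$ is called \emph{$\sigma$-closed} if $\sigma_a b\in E$ for all
$a,b\in E$. For example, $E_V$ itself is $\sigma$-closed.
Let $V$ and $W$ be VOAs of OZ-type generated by $\sigma$-closed sets $E\subset E_V$ and
$F\subset E_W$, and let $\theta:E\to F$ be a bijection such that
\begin{equation}\label{eq:match}
  \theta(\sigma_a b)=\sigma_{\theta a}(\theta b)\qquad (a,b\in E).
\end{equation}
By Proposition \ref{prop:mi} (3), we have $(\theta a|\theta b)=(a|b)$.

Consider the graded vertex algebra $X=V\oplus W$, with componentwise operations and vacuum
$\vac=(\vac_V,\vac_W)$.
Identify $e\in E$ with $(e,\theta e)\in X$, and let $\sigma_e$ act on $X$ as the automorphism
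$(\sigma_e,\sigma_{\theta e})$.
By \eqref{eq:match}, it permutes $E$.
Since $\theta$ preserves inner products, \eqref{eq:prod} and \eqref{eq:comm} hold in $X$ for
elements of $E$. In particular, $ab\in\Span\,E$ for $a,b\in E$.

Let $S=\bigoplus_{N\geq 0}S_N$ be the subspace of $X$ spanned by the \emph{monomials}
\begin{equation}\label{eq:mono}
  L^{a_1}(-n_1)\cdots L^{a_k}(-n_k)\vac\qquad (k\geq 0,\ a_i\in E,\ n_i\geq 1).
\end{equation}
Then $S_0=\C\vac$, and $S$ is stable under $\sigma_e$ and $L^e(-n)$ for $e\in E$ and $n>0$.

\begin{lem}\label{lem:key}
$S$ is the vertex subalgebra of $X$ generated by $E$.
\end{lem}

\pf
It suffices to show that $L^e(m)S_N\subset S$ for all $e\in E$ and $m\geq 0$.
We use induction on $N$, the case $N=0$ being clear.
Let $v=L^b(-n)y$ be a monomial of weight $N>0$.

First let $m>0$. By \eqref{eq:comm}, there is a scalar $c$ such that
\begin{align*}
  L^e(m)v={}&L^b(-n)L^e(m)y+L^e(0)L^b(m-n)y-L^b(m-n)L^e(0)y\\
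  &+mL^{eb}(m-n)y+cy .
\end{align*}
Each operator on the right is applied to a vector of weight $N-n$, $N-m$ or $N-n-m$.
These weights are less than $N$, so $L^e(m)v\in S$ by induction.

Now let $M$ be the $\vir(e)$-submodule of $X$ generated by $S_{<N}=\bigoplus_{j<N}S_j$.
By induction, $S_{<N}$ is stable under $L^e(j)$ for $j\geq 0$, so $M\subset S$ by the
Poincar\'e--Birkhoff--Witt theorem.
We have just seen that $L^e(m)v\in S_{<N}\subset M$ for all $m>0$.
Lemma \ref{lem:zero} therefore gives $4L^e(0)v\in v-\sigma_e v+M\subset S$.
\qed
\medskip

Taking $W=V$ and $\theta=\mathrm{id}$, we recover the known spanning set.

\begin{cor}[\cite{JL,JLY1}]\label{cor:span}
A VOA $V$ of OZ-type generated by a $\sigma$-closed set $E$ is spanned by the monomials
\eqref{eq:mono}. In particular, $V_2=\Span\,E$.
\end{cor}

\begin{thm}\label{thm:graph}
If $V$ and $W$ are simple, then every bijection $\theta$ between $\sigma$-closed generating
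sets which satisfies \eqref{eq:match} extends to an isomorphism $V\to W$ of VOAs.
\end{thm}

\pf
By Lemma \ref{lem:key}, the projections $S\to V$ and $S\to W$ are homomorphisms of vertex
algebras. They are surjective because $E$ and $F$ are generating sets.
The kernel of $S\to V$ is thus $0\oplus J$ for an ideal $J$ of $W$.
Since $S_0=\C(\vac_V,\vac_W)$, we have $\vac_W\notin J$, and hence $J=0$.
Likewise $S\to W$ is injective.
So $S$ is the graph of an isomorphism of graded vertex algebras extending $\theta$.
It preserves the conformal vector, which is twice the unit of the Griess algebra.
\qed

\begin{thm}[\cite{JLY1}]\label{thm:main}
Let $V$ and $W$ be simple VOAs satisfying Condition \ref{cond:1}.
Then every isomorphism $\theta:V_2\to W_2$ of Griess algebras extends to an isomorphism
$V\to W$ of VOAs.
\end{thm}

\pf
As in \cite{JLY1}, we start from the fact that $\theta$ restricts to a bijection
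$E_V\to E_W$ (see Proposition \ref{prop:app}).
This bijection satisfies \eqref{eq:match}, because $\sigma_a$ is determined on $V_2$ by the
eigenspaces of multiplication by $a$.
By Theorem \ref{thm:graph} it extends to an isomorphism of VOAs, which agrees with $\theta$ on
$V_2=\Span\,E_V$.
\qed

\section{Simplicity in type $A_n$}

Let $n\geq 2$. In this section we do not assume that $V$ is simple.

\begin{cond}\label{cond:2}
$V$ is a VOA of OZ-type generated by distinct vectors $e_{ij}=e_{ji}\in E_V$,
$1\leq i<j\leq n+1$, and $\sigma_{e_{ij}}$ permutes these vectors by applying the
transposition $(i\,j)$ to the indices.
\end{cond}

This covers the hypothesis of \cite[Theorem 4.1]{JLY1}, namely that $V$ satisfies
Condition \ref{cond:1} and that $G_V=\la\sigma_e\mid e\in E_V\ra$ is isomorphic to
$\sym_{n+1}$ as a 3-transposition group, so that the $\sigma_e$ are the transpositions.
Indeed, if $\sigma_a=\sigma_b$, choose $c\in E_V$ such that $\sigma_c$ does not commute with
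$\sigma_a$. Then $\sigma_c a=\sigma_a c=\sigma_b c=\sigma_c b$, and so $a=b$.
We may thus label $E_V$ by the transpositions, and Condition \ref{cond:2} follows from
$\sigma_{ge}=g\sigma_e g^{-1}$.

Let $M_{A_n}$ denote the commutant of the diagonal $L_{\widehat{\mathfrak{sl}}_2}(n+1,0)$ in
$L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes(n+1)}$.
This VOA satisfies Condition \ref{cond:2} (see \cite{LS} and \cite[Section 3]{JL}).
We need this fact only to name the VOA in the next theorem.

\begin{thm}[cf.~\cite{JLY1}]\label{thm:An}
A VOA satisfying Condition \ref{cond:2} is simple and isomorphic to $M_{A_n}$.
\end{thm}

Let $V$ satisfy Condition \ref{cond:2} and put $E=\{e_{ij}\}$.
Since $E$ generates $V$, the assignment $(i\,j)\mapsto\sigma_{e_{ij}}$ defines an action of
$\sym_{n+1}$ on $V$.
Each $e\in E$ has inner product $2^{-5}$ with exactly $2(n-1)$ elements of $E$, so
\eqref{eq:prod} gives $e\sum_{i<j}e_{ij}=\frac{n+3}{2}e$.
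As $E$ spans $V_2$, it follows that
\begin{equation}\label{eq:omega}
  (n+3)\,\w=4\sum_{i<j}e_{ij}.
\end{equation}
We also note that, in any VOA of OZ-type, for $e\in E_V$ and $x\in V_2$,
\begin{equation}\label{eq:orth}
  ex=0\quad\Longrightarrow\quad [L^e(p),L^x(q)]=0\quad (p,q\in\Z).
\end{equation}
Indeed, such an $x$ is a highest weight vector of weight $0$ in a semisimple
$\vir(e)$-module, so $e_{(j)}x=0$ for all $j\geq 0$.

\begin{lem}\label{lem:supp}
A non-zero monomial \eqref{eq:mono} of weight $h$ involves at most $h$ of the indices
$1,\dots,n+1$.
\end{lem}

\pf
Read the monomial from right to left.
A factor $L^{e_{ij}}(-m)$ raises the weight by $m$ and introduces at most two new indices.
If $m=1$, it introduces at most one: otherwise it would commute with all factors on its
right by \eqref{eq:orth}, and it annihilates $\vac$.
\qed

\begin{lem}\label{lem:bound}
The eigenvalues of $\Delta=\sum_{i<j}\bigl(1-(i\,j)\bigr)$ on $V_h$ are at most $(n+1)h$.
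\end{lem}

\pf
By averaging, choose any positive definite $\sym_{n+1}$-invariant Hermitian form
$\la\,,\,\ra$ on $V_h$.
The operator $\Delta$ is self-adjoint and commutes with $\sym_{n+1}$.
Let $\lambda$ be an eigenvalue.
By Corollary \ref{cor:span}, some monomial has a non-zero projection $v$ to the
$\lambda$-eigenspace; we rescale so that $\la v,v\ra=1$.
Let $I$ be the set of indices of this monomial, $I^c$ its complement, and $r=|I|$.
Then $v$ is fixed by all permutations of $I^c$, and $r\leq h$ by Lemma \ref{lem:supp}.

For $i\in I$, the vector $v+\sum_{j\in I^c}(i\,j)v$ is a positive multiple of the average of
$v$ over the permutations of $I^c\cup\{i\}$.
Averaging is an orthogonal projection, so $\sum_{j\in I^c}\la(i\,j)v,v\ra\geq-1$.
Hence the transpositions joining $i$ to $I^c$ contribute at most $|I^c|+1=n+2-r$ to
$\lambda=\la\Delta v,v\ra$.
Each transposition inside $I$ contributes at most $2$, and those inside $I^c$ contribute $0$.
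Therefore
\[
  \lambda\leq r(n+2-r)+r(r-1)=(n+1)r\leq(n+1)h ,
\]
as claimed.
\qed
\medskip

\noindent{\bf Proof of Theorem \ref{thm:An}:}\quad
Let $J$ be a non-zero ideal of $V$, and let $v\neq 0$ be a vector of the lowest weight $h$
occurring in $J$.
Then $L^e(m)v=0$ for $e\in E$ and $m>0$, so $4L^e(0)v=v-\sigma_e v$ by Lemma \ref{lem:zero}.
Summing over $E$ and using \eqref{eq:omega}, we obtain $\Delta v=(n+3)hv$.
Lemma \ref{lem:bound} forces $h=0$, so $\vac\in J$ and $J=V$.
Thus $V$ is simple.
The same applies to $M_{A_n}$, and Theorem \ref{thm:graph} gives $V\cong M_{A_n}$.
\qed

\appendix
\section{Appendix}

The simplicity of $\la e\ra$ is a relation of weight six, so it is not obviously preserved by
an isomorphism of Griess algebras. We check here that it is.
The proof does not use Theorem \ref{thm:main}.

\begin{prop}\label{prop:app}
Let $V$ and $W$ be simple VOAs satisfying Condition \ref{cond:1}.
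Then every algebra isomorphism $V_2\to W_2$ maps $E_V$ onto $E_W$.
\end{prop}

We use the following known facts.
\begin{itemize}
\item[(a)] A simple VOA of OZ-type has a non-degenerate bilinear form for which $L^x(m)$ is
  adjoint to $L^x(-m)$ for all $x$ of weight two \cite{Li}.
\item[(b)] In a simple VOA, $Y(u,z)v=0$ implies $u=0$ or $v=0$ \cite[Proposition 11.9]{DL}.
\item[(c)] The $\sigma_{e_{12}}$-fixed subalgebra of $M_{A_2}$ is
  $\la e_{12},\,\w-e_{12}\ra\cong L(\hf,0)\otimes L(\tfrac7{10},0)$ \cite{LS}.
\item[(d)] $L(\hf,\hf)$ is the quotient of the Verma module with highest weight vector $b$
  by the relations of levels two and three (cf.~\cite{IK}), which can be written as
  \begin{equation}\label{eq:null}
    L_{-2}b=\tfrac34L_{-1}^2b,\qquad L_{-3}b=\tfrac13L_{-1}^3b .
  \end{equation}
\item[(e)] For an Ising vector $e$, the map $\tau_e$ which is $-1$ on the copies of
  $L(\hf,\tfrac1{16})$ and $1$ on the other irreducible $\vir(e)$-submodules is an
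  automorphism \cite{Mi}.
\end{itemize}

\pf
Identify $V_2$ and $W_2$ with one algebra $B$, and write $\partial=L(-1)$.
By Corollary \ref{cor:span}, both $E_V$ and $E_W$ span $B$.
By symmetry, it suffices to show that each $e\in E_V$ lies in $E_W$.

\textbf{Step 1: The two forms on $B$ agree.}
Denote the form of $W$ by $(\,|\,)'$.
For $e\in E_V$ and $f\in E_W$, Proposition \ref{prop:mi} (2) gives
\begin{equation}\label{eq:ef}
  e(ef)-\hf ef=12(e|f)e,\qquad f(ef)-\hf ef=12(e|f)'f .
\end{equation}
Pair the first equation with $f$ and the second with $e$, using $(\,|\,)$.
Both left sides become $(ef|ef)-(e|f)$, so $(e|f)^2=(e|f)(e|f)'$.
Using $(\,|\,)'$ instead gives $(e|f)(e|f)'=\bigl((e|f)'\bigr)^2$.
Hence $(e|f)=(e|f)'$, and the forms agree.

Now fix $e\in E_V$.
If $e$ is orthogonal to the rest of $E_V$, then $eB=\C e$.
Choosing $f\in E_W$ with $(e|f)\neq 0$, we get $f\in\C e$ from \eqref{eq:ef}, and so $e=f$.
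We may therefore assume that $(e|a)=2^{-5}$ for some $a\in E_V$. Put
\[
  \eta=\tfrac45(e+a+\sigma_e a),\quad t=\eta-e,\quad
  b=\tfrac{4}{\sqrt7}(a-\sigma_e a),\quad k=e+\tfrac{15}{7}t .
\]
Then $et=0$, $tt=2t$, $eb=\hf b$, $tb=\tfrac32b$, $bb=2k$ and $(b|b)=1$, and $e,t,b$ are
mutually orthogonal.

\textbf{Step 2: Three relations pass from $V$ to $W$.}
In $V$, the modes of $\w-\eta$ commute with those of $e$ and $a$ by \eqref{eq:orth}.
So $\la e,a\ra$ is a VOA with conformal vector $\eta$, and it is isomorphic to $M_{A_2}$, with
$e\mapsto e_{12}$, by Theorems \ref{thm:An} and \ref{thm:graph}.
Since $b_{(-1)}b$ is fixed by $\sigma_e$, (c) provides $\alpha,\beta,\gamma\in\C$ and $p\in B$
such that, in $V$,
\begin{gather}
  e_{(0)}t=0,\qquad (\w-\eta)_{(0)}b=0,\label{eq:wt3}\\
  s:=b_{(-1)}b-\alpha e_{(-1)}e-\beta e_{(-1)}t-\gamma t_{(-1)}t-\partial^2p=0.\label{eq:wt4}
\end{gather}

By (a) and Corollary \ref{cor:span}, a vector of positive weight in $W$ is zero if it is
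killed by all $L^u(m)$ with $u\in B$ and $m>0$.
For $x,y\in B$, formula \eqref{eq:comm} expresses $L^u(m)x_{(0)}y$, $m>0$, by the product and
the form of $B$.
Hence every linear relation among the vectors $x_{(0)}y$ in $V$ holds in $W$.
This applies to \eqref{eq:wt3}.
In particular $e_{(-1)}t=t_{(-1)}e$ in both VOAs, so $s$ is the same linear combination in both
of $\partial^2p$ and the vectors $y_{(-1)}y$ with $y\in\{b,e,t,\eta\}$.
The iterate formula gives
\[
  (y_{(-1)}y)_{(2)}x=2y_{(0)}(yx)+\hf(yy)_{(0)}x+2(x|y)\w_{(0)}y ,
\]
and, with \eqref{eq:comm}, it expresses $(y_{(-1)}y)_{(j)}x$ for $j\geq 3$ by the product and
the form. Also $(\partial^2p)_{(j)}x=j(j-1)p_{(j-2)}x$.
So the relations $s_{(j)}x=0$ for $j\geq 2$ and $x\in B$ pass from $V$ to $W$.
By skew-symmetry, $x_{(j)}s=0$ in $W$ for $j\geq2$, and thus \eqref{eq:wt4} holds in $W$.

\textbf{Step 3: These relations imply \eqref{eq:null}.}
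The following computation is valid in both VOAs.
From $b_{(0)}b=\partial k$, $b_{(1)}b=2k$ and $b_{(3)}b=\vac$ we get
\begin{align*}
  (b_{(-1)}b)_{(1)}b&=\partial(b_{(0)}k)+4b_{(-1)}k+\partial^2b,\\
  (b_{(-1)}b)_{(0)}b&=2\partial(b_{(-1)}k)+2b_{(-2)}k+\tfrac13\partial^3b .
\end{align*}
As $Y(b,z)k=\exp(z\partial)Y(k,-z)b$, these vectors lie in the module generated by the highest
weight vector $b$ under the commuting algebras $\vir(e)$ and $\vir(t)$.
On this module $\partial=L^e(-1)+L^t(-1)$, by \eqref{eq:wt3}.
Write $L_j=L^e(j)$, and let $\equiv$ denote equality after projection to the
$\tfrac32$-eigenspace of $L^t(0)$. Then
\[
  Y(b,z)k\equiv\exp(zL_{-1})
  \bigl(\tfrac{26}{7}z^{-2}-L_{-1}z^{-1}+L_{-2}-L_{-3}z+\cdots\bigr)b .
\]
For the other terms of $s$ we have
\begin{align*}
  (e_{(-1)}e)_{(1)}b&=(L_{-2}+L_{-1}^2)b, & (e_{(-1)}t)_{(1)}b&\equiv\tfrac32L_{-2}b,\\
  (e_{(-1)}e)_{(0)}b&=(2L_{-1}L_{-2}-L_{-3})b, & (e_{(-1)}t)_{(0)}b&\equiv\tfrac32L_{-3}b,
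\end{align*}
while $t_{(-1)}t$ and $\partial^2p$ contribute nothing.
Thus $s_{(1)}b=s_{(0)}b=0$ yields
\begin{equation}\label{eq:two}
\begin{aligned}
  (4-\alpha-\tfrac32\beta)L_{-2}b+(\tfrac{50}{7}-\alpha)L_{-1}^2b&=0,\\
  (\alpha-\tfrac32\beta-2)L_{-3}b+(4-2\alpha)L_{-1}L_{-2}b+\tfrac{16}{7}L_{-1}^3b&=0 .
\end{aligned}
\end{equation}
In $V$, the relations \eqref{eq:null} hold and $L_{-1}^3b\neq0$.
Substituting them into \eqref{eq:two} gives $\alpha=\tfrac27$ and $\beta=\tfrac{60}{7}$.
The first coefficients in \eqref{eq:two} are then $-\tfrac{64}{7}$ and $-\tfrac{102}{7}$.
As these are non-zero, \eqref{eq:two} is equivalent to \eqref{eq:null}, which therefore holds
in $W$.

We can now conclude.
In $W$, the algebra $\vir(e)$ has central charge $\hf$ by Step 1, and $b$ generates a copy of
$L(\hf,\hf)$ by (d).
This is an $L(\hf,0)$-module, so $Y(u,z)b=0$ for every $u$ in the maximal ideal of
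$\la e\ra\subset W$.
By (b) this ideal is zero, and $e$ is an Ising vector of $W$.
Finally, the eigenvalues of $L^e(0)$ on $B$ lie in $\{0,\hf,2\}$, so $\tau_e$ fixes the
generating set $B$ of $W$.
Hence $\tau_e=1$ by (e), that is, $e\in E_W$.
\qed

\end{document}
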